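# Limits of permutation sequences from one counting inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoppen, Kohayakawa, Moreira and Sampaio proved that every convergent sequence of permutations whose lengths tend to infinity has a limit permutation, and that every limit permutation is such a limit. We give a short, self-contained proof in which one finite counting inequality serves both directions. The limit is obtained directly as a weak $L^2$ limit of step functions, and the converse follows by rounding down. The proof uses no regularity lemma, weak convergence of measures, disintegration theorem or concentration estimate.

## 1. Introduction

### The theorem

A finite set in the plane is *generic* if no two of its points lie on a common horizontal or vertical line. A generic set of $k$ points has *pattern* $\tau\in S_k$ if its $i$-th point from the left is its $\tau(i)$-th point from the bottom.

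Let $A$ be a generic set with pattern $\sigma$. The *density* $t(\tau,\sigma)$ is the proportion of $k$-subsets of $A$ that have pattern $\tau$. It is $0$ if $k$ exceeds the length $|\sigma|$. A sequence $(\sigma_n)$ is *convergent* if $t(\tau,\sigma_n)$ converges for every $\tau$.

Following [1], a *limit permutation* is a Lebesgue measurable function $Z:[0,1]^2\to[0,1]$ such that

* **(a)** for every $x$, the function $Z(x,\cdot)$ is non-decreasing and left-continuous, with $Z(x,0)=Z(x,0^+)=0$ and $Z(x,1)=1$;
* **(b)** for every $y$, we have $\int_0^1Z(x,y)\,dx=y$.

Such a function describes a random point $(X,Y)\in[0,1)^2$, where $X$ is uniform and $\mathbb P(Y<y\mid X)=Z(X,y)$. Explicitly, take $Y=\max\{y:Z(X,y)\le U\}$, with $U$ uniform on $[0,1)$ and independent of $X$. The law $\mu=\mu_Z$ of this point satisfies
$$\mu\big([a,b)\times[c,d)\big)=\int_a^b\big(Z(x,d)-Z(x,c)\big)\,dx. \tag{1}$$
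By (b), $Y$ is also uniform. Hence $k$ independent points with law $\mu$ almost surely form a generic set of size $k$, and $t(\tau,Z)$ is defined as the probability that their pattern is $\tau$. By symmetry in the $k$ points, this equals the integral in [1, Definition 3.3].

We write $\sigma_n\to Z$ if $t(\tau,\sigma_n)\to t(\tau,Z)$ for every $\tau$.

**Theorem** ([1, Theorem 1.4]).

*(i) If $(\sigma_n)$ is convergent and $|\sigma_n|\to\infty$, then $\sigma_n\to Z$ for some limit permutation $Z$.*

*(ii) For every limit permutation $Z$ there is a sequence of permutations with $\sigma_n\to Z$.*

### Previous proofs

The proof in [1] uses weak regularity, weighted permutations, martingale convergence and Azuma's inequality.

The simplest previous proof that I know is due to Hoppen, Kohayakawa, Moreira, Ráth and Sampaio [2]. It works with *permutons*, the probability measures on the square with uniform marginals. Grübel [4] outlines it, and Borga, Féray and Winkler [3, Section 2] give a streamlined account. Its continuity step goes back to Presutti and Stromquist [6]. It first produces a measure, which must then be disintegrated to obtain $Z$.

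Hàn, Kiwi and Pavez-Signé [5] gave another proof that a limiting permuton exists, using polynomial approximation and their theory of word limits.

### What is new

The contribution is the proof. The permuton argument has five separate steps. Here one elementary inequality, the Lemma of Section 2, handles three of them, and one construction replaces the other two.

| Step | Permuton proof [2–4] | This paper |
|---|---|---|
| Compare a permutation with a measure | Smooth it to a permuton and bound collisions [2, Lemma 3.5] | The Lemma |
| Pass densities to the limit | Weak convergence of product measures, then the portmanteau or mapping theorem [3, Theorem 2.2] | The Lemma |
| Prove the converse | Random sampling, then concentration [2, Lemma 4.2] or a law of large numbers for U-statistics [4] | Rounding and the Lemma |
| Find a limit | Prokhorov's theorem | Diagonal argument on Fourier coefficients |
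| Obtain $Z$ | Regular conditional distributions [2, Lemma 2.2 and Appendix] | The limit is already $Z$ at rational heights |

Beyond basic properties of the Lebesgue integral, we use only orthonormal expansions in $L^2[0,1]$. The one compactness step is proved in full. Sections 2 and 3 contain the entire proof of the Theorem. Section 4 adds the two companion theorems of [1].

The individual devices have precedents. Comparing two distributions through a common lower bound is the idea behind maximal coupling. Weak limits of functions of an oscillating sequence are the basis of Young measures [10]; compare also Brown's compactness theorem for Markov operators [7]. Limits of one-variable slices are used in [5]. Extending a distribution function from the rationals is standard. Matching masses on a grid is familiar from the approximation of copulas [8].

## 2. The counting inequality

The *$m$-grid* divides $[0,1)^2$ into the $m^2$ *cells* $[\frac{i-1}m,\frac im)\times[\frac{j-1}m,\frac jm)$.

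**Lemma.** *Let $Z$ be a limit permutation and $\mu=\mu_Z$. Let $A\subset[0,1)^2$ be a generic set of $n\ge1$ points with pattern $\sigma$. Put*
$$\Delta=\sum_C\max\Big\{\mu(C)-\frac{|A\cap C|}{n},\,0\Big\},$$
*where $C$ runs over the cells of the $m$-grid. Then for every $\tau\in S_k$,*
$$|t(\tau,\sigma)-t(\tau,Z)|\le\varepsilon:=k\Delta+\frac{k(k-1)}m .$$

*Proof.* Give each cell the weight $w(C)=\min\{\mu(C),|A\cap C|/n\}$. The weights sum to $1-\Delta$. Each row and each column weighs at most $1/m$, because $\mu$ has uniform marginals.

Give a $k$-tuple $(C_1,\dots,C_k)$ of cells the weight $\prod_i w(C_i)$. Call the tuple *separated* if no two of its entries share a row or a column. All tuples together weigh $(1-\Delta)^k\ge1-k\Delta$. For fixed $i<j$, the tuples in which $C_j$ lies in the row or column of $C_i$ weigh at most $2/m$ in total. So the separated tuples weigh at least $1-\varepsilon$ in total.

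Choosing one point from each cell of a separated tuple gives a pattern that does not depend on the choice. For $\rho\in S_k$, let $s(\rho)$ be the total weight of the separated tuples with pattern $\rho$. Then
$$\sum_{\rho\in S_k}s(\rho)\ge1-\varepsilon,\qquad t(\rho,Z)\ge s(\rho),\qquad t(\rho,\sigma)\ge s(\rho).$$
The second inequality holds because $\mu(C)\ge w(C)$. The third holds because $|A\cap C|\ge nw(C)$: among the at most $n^k$ ordered $k$-tuples of distinct points of $A$, at least $n^ks(\rho)$ have pattern $\rho$.

Each of $t(\cdot,Z)$ and $t(\cdot,\sigma)$ has sum at most $1$ over $S_k$, so each exceeds $s$ by at most $\varepsilon$ in total. Hence both $t(\tau,Z)$ and $t(\tau,\sigma)$ lie in $[s(\tau),s(\tau)+\varepsilon]$. ∎

## 3. Proof of the Theorem

### Part (ii)

Given $n$, let $m=\lfloor n^{1/3}\rfloor$. Place $\lfloor n\mu_Z(C)\rfloor$ points in each cell $C$ of the $m$-grid. Then add points anywhere in $[0,1)^2$ until there are $n$. Throughout, avoid the finitely many coordinates already used.

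Let $\sigma_n$ be the pattern of this generic set. We have $\Delta\le m^2/n\le1/m$, so the Lemma gives, for every $\tau\in S_k$,
$$|t(\tau,\sigma_n)-t(\tau,Z)|\le \frac{k^2}{\lfloor n^{1/3}\rfloor}\longrightarrow0. \qquad ∎$$

### Part (i)

The *diagram* of $\sigma\in S_N$ is the generic set
$$A(\sigma)=\Big\{\Big(\frac{i-1}N,\frac{\sigma(i)-1}N\Big):1\le i\le N\Big\}.$$
Write $N=|\sigma_n|$ and $A_n=A(\sigma_n)$. The letters $q,r$ denote rationals in $[0,1]$.

Define a step function $f_{n,q}$ as follows. On $[\frac{i-1}N,\frac iN)$ it equals $1$ if $\frac{\sigma_n(i)-1}N<q$, and $0$ otherwise. Then $f_{n,q}$ is non-decreasing in $q$, and $\int_0^1f_{n,q}=\lceil qN\rceil/N\to q$. For a cell $C=[a,b)\times[c,d)$ of any grid,
$$\frac{|A_n\cap C|}N=\int_{\lceil aN\rceil/N}^{\lceil bN\rceil/N}(f_{n,d}-f_{n,c})=\int_a^b(f_{n,d}-f_{n,c})+O(1/N). \tag{2}$$

**Step 1: take weak limits.** Fix an orthonormal basis $(e_j)$ of the real space $L^2[0,1]$. By the diagonal argument, pass to a subsequence along which each of the countably many bounded sequences $\langle f_{n,q},e_j\rangle$ converges, say to $c_{q,j}$. This does not change the limits of the densities.

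Bessel's inequality gives $\sum_jc_{q,j}^2\le1$, so $f_q=\sum_jc_{q,j}e_j$ exists in $L^2$. We have $\langle f_{n,q}-f_q,g\rangle\to0$ when $g$ is a finite combination of the $e_j$. Since $\|f_{n,q}-f_q\|_2\le2$, the same holds for all $g\in L^2$. In particular,
$$\int_Ef_{n,q}\longrightarrow\int_Ef_q\qquad\text{for every measurable }E\subseteq[0,1]. \tag{3}$$

**Step 2: define $Z$.** By (3), $\int_0^1f_q=q$, and $0\le f_q\le f_r\le1$ almost everywhere when $q<r$. Consequently $\inf_{q>0}f_q$ has integral $0$ and $\sup_{q<1}f_q$ has integral $1$. So, for all $x$ outside a single null set,
$$q\mapsto f_q(x)\in[0,1]\text{ is non-decreasing},\qquad\inf_{q>0}f_q(x)=0,\qquad\sup_{q<1}f_q(x)=1. \tag{4}$$
On that null set redefine $f_q(x)=q$. Now (4) holds for every $x$. Put
$$Z(x,0)=0,\qquad Z(x,y)=\sup_{q<y}f_q(x)\quad(0<y\le 1).$$

The function $Z$ is the supremum of the countably many functions $f_q(x)\mathbf 1[q<y]$. It is therefore measurable, and it is non-decreasing and left-continuous in $y$. Moreover,
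$$f_q(x)\le Z(x,y)\le f_r(x)\qquad\text{whenever }q<y\le r. \tag{5}$$
By (4) and (5), $Z(x,0^+)=0$ and $Z(x,1)=1$, so (a) holds. Integrating (5) over $x$ and letting $q,r\to y$ gives (b) for $y>0$, and the case $y=0$ is trivial. Thus $Z$ is a limit permutation.

**Step 3: apply the Lemma.** For rational $r$ we have $Z(\cdot,r)\le f_r$, and both functions have integral $r$. So they agree almost everywhere. By (1), (2) and (3),
$$\frac{|A_n\cap C|}N\longrightarrow\mu_Z(C)\qquad\text{for every cell $C$ of every grid.} \tag{6}$$
Hence $\Delta\to0$ for each fixed $m$. The Lemma gives, for every $\tau\in S_k$,
$$\limsup_{n\to\infty}|t(\tau,\sigma_n)-t(\tau,Z)|\le\frac{k(k-1)}m .$$
Since $m$ is arbitrary, $\sigma_n\to Z$ along the subsequence. The original sequence is convergent, so it too converges to $Z$. ∎

### Remarks

1. The Lemma and part (ii) use only that $\mu$ has uniform marginals, and part (i) produces the permuton $\mu_Z$. So the permuton form of the theorem is proved as well, still without disintegration.
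2. The patterns of the first $n$ points of an i.i.d. sample from $\mu_Z$ converge to $Z$ almost surely. Indeed, the ordinary strong law of large numbers gives $\Delta\to0$ almost surely for each $m$.
3. The rate in part (ii) is a by-product and is not optimal. See Maga [9] for much finer approximations.

## 4. Uniqueness and the Cauchy criterion

This section is not needed for the Theorem. It derives the other two theorems stated in the introduction of [1], by standard arguments; compare [2, 3].

**Proposition 1** ([1, Theorem 1.5]). *Two limit permutations $Z,Z'$ have the same densities if and only if $Z(x,\cdot)=Z'(x,\cdot)$ for almost every $x$.*

*Proof.* If $Z(x,\cdot)=Z'(x,\cdot)$ for almost every $x$, then $\mu_Z=\mu_{Z'}$ by (1), so the densities agree.

Conversely, let $(X_i,Y_i)$, $i\ge1$, be independent with law $\mu_Z$. Put
$$U_k=\tfrac1k\,\#\{i\le k:X_i<X_1\},\qquad V_k=\tfrac1k\,\#\{i\le k:Y_i<Y_1\}.$$
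The marginals are uniform, so $(U_k,V_k)\to(X_1,Y_1)$ almost surely by the law of large numbers. By symmetry, $(U_k,V_k)$ is distributed as a uniformly chosen point of $A(\tau)$, where $\tau$ is the pattern of the first $k$ points.

The boundary of $R=[0,a)\times[0,y)$ is $\mu_Z$-null. Therefore
$$\int_0^aZ(x,y)\,dx=\mu_Z(R)=\lim_{k\to\infty}\sum_{\tau\in S_k}t(\tau,Z)\,\frac{|A(\tau)\cap R|}k .$$
If $Z'$ has the same densities as $Z$, then for each $y$ the functions $Z(\cdot,y)$ and $Z'(\cdot,y)$ have the same indefinite integral, so they agree almost everywhere. For almost every $x$, this gives $Z(x,y)=Z'(x,y)$ for all rational $y$. Left-continuity extends the equality to all $y$. ∎

For $\sigma\in S_N$, let $\nu_\sigma$ be the law of $(X,\sigma(\lceil NX\rceil)/N)$, with $X$ uniform on $(0,1]$. The *rectangular distance* of [1, Section 5] is
$$d_\square(\sigma,\pi)=\sup_R|\nu_\sigma(R)-\nu_\pi(R)|,$$
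where $R$ runs over the closed axis-parallel rectangles in $[0,1]^2$. Allowing degenerate rectangles does not change the supremum.

**Proposition 2** ([1, Theorem 1.6]). *A sequence of permutations is convergent if and only if it is Cauchy for $d_\square$.*

*Proof.* Suppose first that $|\sigma_n|\to\infty$. The proof of part (i) used convergence only to return from the subsequence to the whole sequence. So every subsequence has a further subsequence along which $\sigma_n\to Z$ and (6) hold for some $Z$. Along it,
$$\sup_R|\nu_{\sigma_n}(R)-\mu_Z(R)|\longrightarrow0 .$$
Indeed, $\nu_{\sigma_n}(R)=|A_n\cap R|/N+O(1/N)$ uniformly in $R$. Also, $R\cap[0,1)^2$ lies between two unions of cells of the $m$-grid whose $\mu_Z$-measures differ by at most $4/m$.

It follows that $(\sigma_n)$ is Cauchy exactly when all these subsequential limits $Z$ have the same measure $\mu_Z$. Likewise, it is convergent exactly when they all have the same densities. By Proposition 1 these two conditions are equivalent.

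If $|\sigma_n|\not\to\infty$, then some permutation $\sigma$, of length $\ell$ say, occurs infinitely often. We show that either property forces $\sigma_n=\sigma$ for all large $n$, in which case both properties hold.

If the sequence is convergent, then $\sum_{\tau\in S_{\ell+1}}t(\tau,\sigma_n)\to0$ and $t(\sigma,\sigma_n)\to1$. So eventually $\sigma_n$ has length at most $\ell$ and contains $\sigma$, which means $\sigma_n=\sigma$.

If the sequence is Cauchy, then $d_\square(\sigma_n,\sigma)\to0$. Since $\nu_\pi([0,1]\times\{1\})=1/|\pi|$, eventually $\sigma_n\in S_\ell$. Distinct members of this finite set are at positive distance, so eventually $\sigma_n=\sigma$. ∎
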